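\documentclass[prd,aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ba}{\bm a}
\newcommand{\bb}{\bm b}
\newcommand{\bl}{\bm\ell}
\newcommand{\bx}{\bm x}
\newcommand{\bp}{\bm p}
\newcommand{\bA}{\bm A}
\newcommand{\bV}{\bm V}
\newcommand{\eps}{\epsilon}
\newcommand{\Hs}{H_{\rm sec}}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title{Effective-one-body twist for precessing binary black holes to all orders in spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fast waveform models for precessing binaries rotate an aligned-spin signal with angles obtained from orbit-averaged post-Newtonian (PN) equations, which at present stop at quadratic order in the spins.
We derive the orbit-averaged conservative dynamics of quasi-circular binary black holes to \textit{all} orders in both spins, at the leading PN order of each spin order, for arbitrary masses and spin orientations.
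Its Hamiltonian is the energy of spherical Kerr geodesics plus a single term, built from first derivatives of the Newtonian limit of that energy.
The cubic and quartic terms are the ones missing from the precession equations through 4PN order.
We use this result to construct an effective-one-body twist that keeps the known PN information and, in the test-mass limit, reproduces the frequencies of spherical Kerr orbits exactly at any spin and inclination.
The derivation also gives a constant of motion that extends the effective spin $\chi_{\rm eff}$ to all orders in spin.
All results are analytical; we do not compare with numerical relativity.
\end{abstract}

\maketitle

\section{Introduction}

Gravitational-wave detectors now observe binary black holes (BBHs) with unequal masses and large spins \cite{GW190412,GW241011}. If the spins are tilted, the orbital plane precesses and modulates the signal \cite{Apostolatos}. Most semi-analytical models describe this with a ``twist'', a time-dependent rotation of an aligned-spin waveform \cite{SchmidtHannamHusa,Boyle}. The precession phase accumulates over the whole inspiral, so small errors in its rate matter.

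Within the effective-one-body (EOB) approach \cite{BuonannoDamour} there are two ways to obtain the rotation. The first is to integrate a fully precessing Hamiltonian \cite{Ossokine,Khalil2020}. This retains nonlinear spin effects and the Kerr limit, but every orbit must be resolved. The second is to integrate orbit-averaged post-Newtonian (PN) equations. Gamba, Ak\c{c}ay, Bernuzzi and Williams \cite{Gamba} built the precessing \texttt{TEOBResumS} model in this way, from the next-to-next-to-next-to-next-to-leading-order (N4LO) equations of Ref.~\cite{Akcay}. They found it up to ten times faster than a model of the first kind, and least accurate for asymmetric, strongly precessing binaries.

The most complete orbit-averaged equations that we know of are those of Khalil \textit{et al.} \cite{Khalil2023}. They contain the spin-orbit and spin-spin couplings through 4PN order, and drive both \texttt{SEOBNRv5PHM} \cite{RamosBuades} and its recent extension to generic orbits \cite{Gamboa}. Analytical treatments of the precession \cite{Morras,Colin,Podrapsky} also work at quadratic order in the spins. In particular, Ref.~\cite{Colin} gives an orbit-averaged Hamiltonian at 2PN order and Ref.~\cite{Podrapsky} separates the motion at 2.5PN order. Actions of the binary were matched to those of Kerr at 1.5PN order in Ref.~\cite{Witzany}.

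Terms cubic in the spins, however, already enter at N4LO (3.5PN), and quartic ones at 4PN. The corresponding unaveraged Hamiltonians are known \cite{LeviSteinhoff34}. Vines and Steinhoff \cite{Vines} extended them to all orders in spin and related them to test-body motion in Kerr, and their dynamics was solved for aligned spins in Ref.~\cite{Siemonsen}. For tilted spins a simple average of these Hamiltonians is not enough. The spins oscillate during each orbit, and these oscillations act back on the secular motion at the same order.

In this paper we carry out the averaging to all orders. In particular, we
(i) find a constant of motion that generalizes $\chi_{\rm eff}$;
(ii) obtain the orbit-averaged BBH Hamiltonian at the leading PN order of every spin order, for any mass ratio, Eq.~\eqref{eq:main};
(iii) build from it a twist that is complete through 4PN order and exact in the test-mass limit, Eq.~\eqref{eq:twist}.
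This improves the conservative precession dynamics of Refs.~\cite{Gamba,Khalil2023}. We have not implemented the model, and make no claim about its mismatches.

Section~\ref{sec:method} presents the result, its derivation and its coupling to an aligned-spin model. Section~\ref{sec:valid} gives analytical checks and estimates the size of the new terms. We conclude in Sec.~\ref{sec:concl}.

We set $G=M=1$, where $M=m_1+m_2$, and write $X_i=m_i/M$, $\nu=X_1X_2$ and $\mu=\nu M$. We keep $\eps=1/c$ for bookkeeping. Energies and momenta are given per unit $\mu$. The orbital angular momentum is $\bl=\bx\times\bp$, with $L=|\bl|$. The spins enter through $\ba_i=\bm S_i/(m_ic)$ and
\begin{equation}
\ba=\ba_1+\ba_2,\quad \bb=X_2\ba_1+X_1\ba_2,\quad \lambda=\bl\cdot\ba .
\end{equation}
The subscripts $\parallel$ and $\perp$ denote components along and orthogonal to $\bl$. For $c=1$, $a_\parallel=\chi_{\rm eff}$ and $\bb$ is the variable $\hat{\bm S}_*$ of Ref.~\cite{Gamba}. A term of order $\eps^k$ and of degree $n$ in the spins scales as $L^{-2-k-2n}$, and is of $(n+k/2)$PN order. The leading PN order at degree $n$ has $k=0$ for even $n$ and $k=1$ for odd $n$. Keeping all of these terms is therefore the same as working up to $O(\eps^2)$ errors.

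\section{Method}
\label{sec:method}

\subsection{Reference frames and co-precessing waveform model}

The orbit-averaged dynamics will follow from one scalar function $\Hs(\bl,\ba_1,\ba_2)$, through
\begin{subequations}\label{eq:eom}
\begin{align}
\frac{d\ba_1}{dt}&=\eps X_2\frac{\partial \Hs}{\partial\ba_1}\times\ba_1,\qquad(1\leftrightarrow2),\\
\frac{d\bl}{dt}&=\frac{\partial \Hs}{\partial\bl}\times\bl+\mathcal F\,\hat\bl,\qquad
\omega=\hat\bl\cdot\frac{\partial \Hs}{\partial\bl}.
\end{align}
\end{subequations}
Here $\mathcal F=dL/dt$ is the radiation reaction of the baseline model. For $\mathcal F=0$ the total angular momentum is conserved exactly, and the mean orbit rotates rigidly with angular velocity $\partial\Hs/\partial\bl$.

We use the co-precessing frame with third axis $\hat\bl$ and minimal rotation \cite{Boyle}. Its Euler angles $\alpha,\beta$ are the spherical angles of $\hat\bl$, and $\dot\gamma=\dot\alpha\cos\beta$. In this frame the mean orbital phase advances at the rate $\omega$. The modes are rotated to the inertial frame with Wigner matrices as in Ref.~\cite{Gamba}. Our task is thus to find $\Hs$.

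\subsection{Spin dynamics}

\subsubsection{The Hamiltonian and its orbit average}

We start from Eqs.~(2.23)--(2.25) of Ref.~\cite{Vines}. For any masses, orbits and spins, the BBH Hamiltonian is $H=H_0+\eps H_1+O(\eps^2)$, with
\begin{subequations}\label{eq:H}
\begin{align}
H_0&=\frac{\bp^2}{2}+\phi,\\
H_1&=-\frac{2\lambda\phi}{r^2+a^2}+\frac12\,\bb\cdot(\bp\times\nabla\phi).
\end{align}
\end{subequations}
The potential $\phi$ and its partner $\psi$ are
\begin{equation}
\phi=-{\rm Re}\,\frac1w,\qquad \psi={\rm Im}\,\frac1w,\qquad w^2=(\bx+i\ba)^2 .
\end{equation}
In oblate spheroidal coordinates about $\ba$ one has $w=r+ia\cos\theta$, which defines $r$. Writing $w^{-3}=U+iI$ with $U,I$ real, we have
\begin{subequations}\label{eq:CR}
\begin{align}
\nabla\phi&=-\partial_{\ba}\psi=U\bx-I\ba,\\
\nabla\psi&=\partial_{\ba}\phi=-I\bx-U\ba .
\end{align}
\end{subequations}

The Poisson bracket is $\{\,,\}_o+\eps\{\,,\}_s$. The orbital part is the canonical bracket in $(\bx,\bp)$. For two functions that depend on the spins only through $\ba$, the spin part is
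\begin{equation}\label{eq:spinbr}
\{f,g\}_s=\bb\cdot(\partial_{\ba}f\times\partial_{\ba}g).
\end{equation}
For a rotationally invariant $f(\bx,\bp,\ba)$ we will often use
\begin{equation}\label{eq:rot}
\{\bl,f\}_o=\ba\times\partial_{\ba}f .
\end{equation}

Besides rotations, the dynamics has three discrete symmetries. They are parity, $(\bx,\bp)\to(-\bx,-\bp)$; time reversal, $(\bp,\ba_i)\to(-\bp,-\ba_i)$; and the sign change $(\ba_i,\eps)\to(-\ba_i,-\eps)$.

As is usual in PN theory, we treat all quantities as formal power series in $\eps$ and the spins. The bound Kepler flow is periodic. The Lie-series method \cite{Deprit} therefore gives, order by order and without small divisors, a canonical transformation after which the Hamiltonian $K$ commutes with the Kepler Hamiltonian. We choose it to respect all the symmetries above, so that its generators are odd under time reversal.

Let $\CC$ be the set of circular Kepler orbits, with arbitrary spins, in the new variables. It is the fixed set of parity composed with half a period of the Kepler flow. This map is canonical and preserves $K$, so $\CC$ is symplectic and invariant. On $\CC$, $K$ does not depend on the orbital phase. We define $\Hs$ as this restriction; its Hamilton equations are Eqs.~\eqref{eq:eom} with $\mathcal F=0$. The original variables differ from the new ones by the canonical transformation, which produces no secular drift.

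The remaining freedom is generated by phase-independent scalars that are odd under time reversal. These are the multiples of $\bl\cdot(\ba_1\times\ba_2)$. For a single spin, $\Hs$ is therefore unique.

\subsubsection{Orbit-averaged Hamiltonian to all orders in spin}

Consider a geodesic in a Kerr spacetime of spin $a$ \cite{Carter}. Let its energy be $\mathcal E=(1-\eps^2\eta)^{1/2}$ and its axial angular momentum $\ell_z=\lambda/a$. Let $C$ be the sum of $\ell_z^2$ and the Carter constant. The radial potential is
\begin{align}
R(r)={}&(r^2+a^2)(2r-\eta r^2-C)+\lambda^2\nonumber\\
&-4\eps\mathcal E\lambda r+2\eps^2r(C-\eta a^2).\label{eq:R}
\end{align}
Spherical orbits have $R=R'=0$. We label them by the action \cite{WSchmidt}
\begin{equation}\label{eq:L}
L=|\ell_z|+\oint\frac{d\theta}{2\pi}\sqrt{C-\frac{\ell_z^2}{\sin^2\theta}-\eta a^2\cos^2\theta}.
\end{equation}
These three equations determine $r$, $C$ and $\eta$. We denote the binding energy by
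\begin{align}
\KK(L,\lambda,a^2)&=(\mathcal E-1)/\eps^2\nonumber\\
&=F(L,\lambda^2,a^2)+\eps F_1+O(\eps^2).
\end{align}
Its Newtonian limit $F$ belongs to the separable problem with potential $\phi$ \cite{Will}. Appendix~\ref{app:kerr} shows that it is a power series in $\lambda^2$ and $a^2$. Define
\begin{equation}
D=3\frac{\partial F}{\partial a^2}+L^2\frac{\partial F}{\partial\lambda^2},\qquad D_0=D|_{\lambda=0}.
\end{equation}

Our main result is the following. \textit{For any masses and any spins, the averaging transformation can be chosen so that}
\begin{subequations}\label{eq:main}
\begin{align}
\Hs&=\KK(L,\lambda,a^2)+\eps\,\bb\cdot\bV+O(\eps^2),\\
\bV&=\frac{\lambda D_0}{a^2}\,\ba+\Big(D-D_0-2\frac{\partial F}{\partial a^2}\Big)\bl .
\end{align}
\end{subequations}
The ratio $D_0/a^2$ is regular, because $D_0$ vanishes at $a=0$ by Eq.~\eqref{eq:F} below. The masses appear only through $\ba$ and $\bb$.

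\subsubsection{A constant of motion}

We first show that on every orbit of Eq.~\eqref{eq:H}, circular or not,
\begin{equation}\label{eq:xi}
\xi=\lambda+\eps\Big[(\bb\cdot\bx)\,\psi+\frac12(\ba\cdot\bp)(\bb\cdot\bp)\Big]
\end{equation}
obeys $\{\xi,H\}=O(\eps^2)$.

Both $H_0$ and the first term of $H_1$ are symmetric about $\ba$, so their orbital brackets with $\lambda$ vanish. The spin bracket with $H_0$ and the orbital bracket with the second term of $H_1$ leave
\begin{equation}\label{eq:lamdot}
\{\lambda,H\}=\eps\,\bb\cdot\Big[\bl\times\nabla\psi-\frac12\ba\times(\bp\times\nabla\phi)\Big]+O(\eps^2).
\end{equation}
The function $\psi$ is homogeneous of degree $-1$ in $(\bx,\ba)$. By Eq.~\eqref{eq:CR}, this gives $\psi+\bx\cdot\nabla\psi=\ba\cdot\nabla\phi$. Along the flow of $H_0$ we then have
\begin{align}
\bl\times\nabla\psi&=\bp\,(\bx\cdot\nabla\psi)-\bx\,(\bp\cdot\nabla\psi)\nonumber\\
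&=\bp\,(\ba\cdot\nabla\phi)-\frac{d}{dt}(\bx\psi).
\end{align}
The square bracket in Eq.~\eqref{eq:lamdot} becomes
\begin{multline}
-\frac{d}{dt}(\bx\psi)+\frac12\big[\bp\,(\ba\cdot\nabla\phi)+(\ba\cdot\bp)\nabla\phi\big]\\
=-\frac{d}{dt}\Big[\bx\psi+\frac12(\ba\cdot\bp)\,\bp\Big],
\end{multline}
which proves the claim.

The constant $\xi$ extends the conservation of $\chi_{\rm eff}$, found by Racine for the averaged 2PN equations \cite{Racine}, and is the all-spin counterpart of the perturbative 2PN constant of Ref.~\cite{Tanay}. For a test body, R\"udiger's constant \cite{Rudiger} plays a similar role. Asymptotic charges for scattering at first post-Minkowskian order were found in Ref.~\cite{Akpinar}. Since Eq.~\eqref{eq:xi} holds only at leading PN order, it does not conflict with the obstruction at fifth order in the spin of a relativistic test body \cite{Ramond}.

\subsubsection{Derivation of the averaged Hamiltonian}

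The strategy is to avoid constructing the averaging transformation. Symmetry leaves two unknown functions, and we show that two exact identities fix them up to a canonical transformation.

\textit{(a) General form.} Let $W(\bx,\bp,\ba)$ generate the transformation that averages $H_0$ when $\ba$ is a fixed parameter. We write $\tilde f$ for the image of $f$ under this transformation, computed with the orbital bracket only. Set $K_0=\tilde H_0$. In the rest of this subsection a dot stands for $\{\cdot,K_0\}_o$.

Appendix~\ref{app:spin} constructs a vector $\bA(\bx,\bp,\ba)$ such that
\begin{equation}\label{eq:Aprop}
\widetilde{\partial_{\ba}\phi}=\partial_{\ba}K_0+\dot\bA,\qquad
\ba\times\bA=\tilde\bl-\bl\equiv\bm m .
\end{equation}
It also shows that, with the full bracket, $W$ maps $H_0$ to
\begin{equation}\label{eq:H0map}
K_0+\eps\,\bb\cdot\Big[\partial_{\ba}K_0\times\bA+\frac12\dot\bA\times\bA-\dot{\bm Z}\Big]+O(\eps^2)
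\end{equation}
for some vector $\bm Z(\bx,\bp,\ba)$. The terms containing $\bA$ are geometric, of the type studied by Hannay and by Berry and Robbins \cite{Hannay,BerryRobbins}.

The $O(\eps)$ part of the Hamiltonian is now affine in $\bb$. It can be averaged with a generator that is also affine in $\bb$, and this only adds a dotted term. After redefining $\bm Z$, we obtain $K=K_0+\eps(K_1+\bb\cdot\bV)+O(\eps^2)$. Here $K_1$ does not depend on $\bb$, and
\begin{equation}\label{eq:V}
\bV=\frac12\widetilde{\bp\times\nabla\phi}+\partial_{\ba}K_0\times\bA+\frac12\dot\bA\times\bA-\dot{\bm Z}.
\end{equation}
On $\CC$, $\bV$ is a function of $\bl$ and $\ba$. Time reversal forbids a term along $\bl\times\ba$, and the sign change makes $\bV$ even in $\ba$. Hence
\begin{equation}\label{eq:Vform}
\bV=\lambda\,v_a\,\ba+v_\ell\,\bl,
\end{equation}
where $v_a$ and $v_\ell$ are power series in $\lambda^2$ and $a^2$ with $L$-dependent coefficients.

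\textit{(b) The terms without $\bb$.} Setting $\bb=0$ freezes $\ba$. The Hamilton--Jacobi equation of Eq.~\eqref{eq:H} then separates in $(r,\theta)$. The separated equations are those of Eqs.~\eqref{eq:R} and \eqref{eq:L}, up to $O(\eps^2)$.

The spherical orbits form a parity-symmetric invariant manifold that reduces to $\CC$ at zeroth order. In the new variables it must coincide with $\CC$. To see this, consider its Runge--Lenz vector at the lowest order at which it could be nonzero. By invariance this vector is constant along each Kepler circle. By parity it changes sign after half a revolution. It therefore vanishes.

The loop traced by the orbital phase on $\CC$ has action $L$. Its image makes one libration in $\theta$ and one turn about $\ba$, so its action is Eq.~\eqref{eq:L}. The value of $\lambda$ is unchanged, by axial symmetry. Thus $K_0=F$ and $K_1=F_1$ on $\CC$.

\textit{(c) First identity.} Let $\langle\cdot\rangle$ be the average over the orbital phase on $\CC$. The flow of $K_0$ on $\CC$ combines a rotation about $\bl$ with one about $\ba$. Scalars built from $\bx,\bp,\ba$ are unaffected by the latter, so they obey $\langle\dot f\rangle=0$.

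We contract Eq.~\eqref{eq:V} with $a^2\ba$, and use the vector identity $a^2\,\ba\cdot(\bm u\times\bm v)=\ba\cdot[(\ba\times\bm u)\times(\ba\times\bm v)]$. By Eqs.~\eqref{eq:rot} and \eqref{eq:Aprop}, the two terms containing $\bA$ give the component along $\ba$ of
\begin{equation}
\dot\bl\times\bm m+\frac12\dot{\bm m}\times\bm m
=\frac12\Big[\bl\times\dot\bl-\tilde\bl\times\dot{\tilde\bl}+(\bl\times\bm m)^{\textstyle\cdot}\Big].
\end{equation}
The last term averages to zero. For the first two, Eq.~\eqref{eq:rot} gives
\begin{align}
\ba\cdot(\bl\times\dot\bl)&=a^2\,\bl\cdot\partial_{\ba}K_0-\lambda\,\ba\cdot\partial_{\ba}K_0,\label{eq:t1}\\
\ba\cdot(\tilde\bl\times\dot{\tilde\bl})&=a^2\,\widetilde{\bl\cdot\partial_{\ba}\phi}-\lambda\,\widetilde{\ba\cdot\partial_{\ba}\phi}.\label{eq:t2}
\end{align}

Two cancellations now occur. First, Eq.~\eqref{eq:CR} implies
\begin{equation}
\ba\cdot(\bp\times\nabla\phi)=-\lambda U=\bl\cdot\partial_{\ba}\phi .
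\end{equation}
The first term of Eq.~\eqref{eq:t2} therefore cancels the first term of Eq.~\eqref{eq:V}. Second, Eq.~\eqref{eq:Aprop} gives $\langle\widetilde{\ba\cdot\partial_{\ba}\phi}\rangle=\ba\cdot\partial_{\ba}K_0$. The terms proportional to $\lambda$ in Eqs.~\eqref{eq:t1} and \eqref{eq:t2} therefore cancel each other. Dividing what remains by $a^2$, we find
\begin{equation}\label{eq:id1}
\ba\cdot\bV=\frac12\,\bl\cdot\partial_{\ba}F .
\end{equation}
In terms of Eq.~\eqref{eq:Vform}, this reads
\begin{equation}\label{eq:id1b}
a^2v_a+v_\ell=D-2\frac{\partial F}{\partial a^2}.
\end{equation}

\textit{(d) Second identity.} Since $\tilde\lambda=\lambda$, in the new variables $\xi=\lambda+\eps\xi_1+O(\eps^2)$ for some function $\xi_1$. At order $\eps$, its conservation gives
\begin{equation}
\{\lambda,\bb\cdot\bV\}_o+\{\lambda,K_0\}_s+\dot\xi_1=0 .
\end{equation}
On $\CC$, the first two terms add up to
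\begin{equation}
\Big(v_\ell+2\frac{\partial F}{\partial a^2}\Big)\,\ba\cdot(\bb\times\bl).
\end{equation}
For $\lambda=0$ we have $\partial F/\partial\lambda=0$. The flow of $K_0$ then only advances the phase, and $\langle\dot\xi_1\rangle=0$ even though $\xi_1$ depends on $\bb$. Hence
\begin{equation}\label{eq:id2}
v_\ell=-2\frac{\partial F}{\partial a^2}\qquad\text{at }\lambda=0 .
\end{equation}

\textit{(e) Solution.} Equations~\eqref{eq:id1b} and \eqref{eq:id2} give $v_a=D_0/a^2$ at $\lambda=0$. Thus $v_a=D_0/a^2+\lambda^2g$ for some power series $g$, and Eq.~\eqref{eq:id1b} then fixes $v_\ell$. The Hamiltonian differs from Eq.~\eqref{eq:main} by
\begin{equation}\label{eq:resid}
\eps\lambda^2g\,(\lambda\,\ba\cdot\bb-a^2\,\bl\cdot\bb).
\end{equation}

Consider a further transformation with generator $\eps\lambda N\,\bl\cdot(\ba\times\bb)$, where $N=N(L,\lambda^2,a^2)$. It respects the symmetries and commutes with the Kepler Hamiltonian. Because $\dot\bl=2\lambda(\partial F/\partial\lambda^2)\,\ba\times\bl$, it adds to $\Hs$ the expression \eqref{eq:resid} with $g$ replaced by $2N\,\partial F/\partial\lambda^2$. The series $\partial F/\partial\lambda^2$ starts with $-3/(4L^8)$ and is invertible. We can therefore choose $N$ to cancel $g$. This completes the derivation of Eq.~\eqref{eq:main}.

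The term \eqref{eq:resid} is at least quintic in the spins, so this last choice does not affect the result through 4PN order.

\subsubsection{Explicit expansion}

Let $s=a^2/L^4$ and $z=\lambda^2/L^6$. Through sixth order in the spins, Appendix~\ref{app:kerr} and Eq.~\eqref{eq:main} give
\begin{align}
F={}&-\frac1{2L^2}\Big[1+\frac{3z-s}{2}+\frac{15s^2-138sz+219z^2}{32}\nonumber\\
&-\frac{35s^3-702s^2z+2823sz^2-2988z^3}{64}\Big],\label{eq:F}\\
F_1={}&\frac{2\lambda}{L^6}\Big[1+8z-3s\nonumber\\
&+\frac{243s^2-1698sz+2415z^2}{32}\Big],\label{eq:F1}\\
\bV={}&\frac{\lambda\,\ba}{L^{10}}\Big[\frac34-\frac{387s}{128}\Big]
+\frac{\bl}{L^6}\Big[-\frac12+\frac{15(s-5z)}{16}\nonumber\\
&-\frac{210s^2-4242sz+6141z^2}{128}\Big].\label{eq:Vexp}
\end{align}
The linear and quadratic terms are the familiar 1.5PN and 2PN couplings \cite{Racine,Colin}. The cubic and quartic ones are
\begin{align}
\Hs^{S^3}={}&\frac{\eps}{L^9}\Big[10a_\parallel^3-3a_\parallel^2b_\parallel-6a_\parallel a_\perp^2\nonumber\\
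&\qquad+\frac{15}{16}b_\parallel a_\perp^2+\frac34a_\parallel\,\ba_\perp\cdot\bb_\perp\Big],\label{eq:S3}\\
\Hs^{S^4}={}&-\frac{1}{L^{10}}\Big[\frac32a_\parallel^4-\frac{27}{16}a_\parallel^2a_\perp^2+\frac{15}{64}a_\perp^4\Big].\label{eq:S4}
\end{align}
By the order counting of the Introduction, these are the only terms beyond quadratic order in the spins through 4PN order.

\subsection{Coupling to the aligned-spin EOB dynamics}

We now set $\eps=1$. For a function $f$ of $\bl$ and the spins, let $[f]_\perp$ be $f$ minus its value at $\ba_{1\perp}=\ba_{2\perp}=0$.

The averaging respects reflection in the orbital plane. For aligned spins it therefore maps $\CC$ to the exact circular orbits, and it preserves $L$ because it preserves the total angular momentum and the spin magnitudes. It follows that $\Hs-[\Hs]_\perp$ is the circular-orbit energy $E_{\rm al}(L,a_{1\parallel},a_{2\parallel})$ of the aligned-spin problem. This function is supplied by the baseline model. We define the EOB twist by Eqs.~\eqref{eq:eom} with
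\begin{equation}\label{eq:twist}
H_{\rm twist}=E_{\rm al}+\big[\KK+\bb\cdot\bV\big]_\perp+\Delta_\perp ,
\end{equation}
where $\KK$ is now used without expansion.

The term $\Delta_\perp$ holds the known spin-spin corrections, at 3PN and 4PN order, that are not already in $\KK$. Appendix~\ref{app:ss} shows that they require only a first-order average. The result has the form
\begin{equation}\label{eq:Delta}
\Delta_\perp=\frac{2\nu a_\perp^2-20\,\ba_\perp\cdot\bb_\perp+b_\perp^2}{16L^8}+\frac{Q_\perp}{L^{10}} .
\end{equation}
The quadratic form $Q_\perp$ is obtained by the same average from the published 4PN spin-spin Hamiltonian \cite{LeviSteinhoffNNLO}. We do not evaluate it here.

The twist has three properties.

\begin{enumerate}
\item If $E_{\rm al}$ is correct at the leading PN order of every spin order, so is $H_{\rm twist}$, for any mass ratio and spin orientations. This follows from Eq.~\eqref{eq:main}, since $\Delta_\perp$ is of order $\eps^2$.

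\item If $E_{\rm al}$ is correct through 4PN order, so is $H_{\rm twist}$. The in-plane terms start at quadratic order. Those of degree two are covered by Appendix~\ref{app:ss}, and the others by Eqs.~\eqref{eq:S3} and \eqref{eq:S4}.

\item If $E_{\rm al}$ reduces to the equatorial Kerr energy as $m_2\to0$, then $H_{\rm twist}\to\KK$, because $\bb$ and $\Delta_\perp$ vanish. As $\KK$ is the exact energy in terms of the actions, Eqs.~\eqref{eq:eom} give the exact polar frequency $\partial\KK/\partial L$ and nodal frequency $a\,\partial\KK/\partial\lambda$ of every stable spherical orbit.
\end{enumerate}

The three hypotheses can hold together. One may take for $E_{\rm al}$ the aligned value of $\KK+\bb\cdot\bV$, plus the finite number of PN terms that restore the known 4PN aligned-spin energy \cite{LeviSteinhoffNNLO}. These terms are of order $\eps^2$ or higher and vanish in the test-mass limit.

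One may instead take $E_{\rm al}$ from a calibrated EOB model. The in-plane part of Eq.~\eqref{eq:twist} has no term linear in the spins, so the resummed and calibrated spin-orbit coupling of the baseline then drives the precession as well. In either case Eqs.~\eqref{eq:eom} contain no orbital timescale. They apply as long as the orbits defining $E_{\rm al}$, $\KK$ and $F$ exist. The plunge and ringdown still need a separate prescription, such as that of Ref.~\cite{Gamba}.

\section{Validation}
\label{sec:valid}

In this section we check the expansions against three calculations that do not use the identities \eqref{eq:id1} and \eqref{eq:id2}. We then estimate the effect of the new terms.

\subsection{Aligned spins}

For aligned spins the circular orbits of Eq.~\eqref{eq:H} are elementary \cite{Siemonsen}. They have $L^2=(r^2+a^2)^2/r^3$, and
\begin{equation}
F=-\frac{r^2-a^2}{2r^3},\quad F_1=\frac{2\lambda}{r(r^2+a^2)},\quad \bV=-\frac{\bl}{2r^3}.
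\end{equation}
Using $a^2/r^2=s+4s^2+22s^3+\dots$, we find
\begin{subequations}
\begin{align}
-2L^2F&=1+s+3s^2+13s^3+\dots,\\
L^6F_1&=2\lambda\,(1+5s+30s^2+\dots),\\
-2L^6\bV&=\bl\,(1+6s+39s^2+\dots).
\end{align}
\end{subequations}
These agree with Eqs.~\eqref{eq:F}--\eqref{eq:Vexp} at $z=s$.

\subsection{Direct averaging on polar orbits}

For $\lambda=0$ we can evaluate Eq.~\eqref{eq:V} directly at order $a^2$. The orbit is an ellipse of constant $r$, with
\begin{equation}
L^2=r-\frac{a^2}{2r},\qquad \dot\theta=r^{-3/2}\Big(1-\frac{3a^2}{2r^2}\cos^2\theta\Big).
\end{equation}
Since $\bp\times\nabla\phi=-\dot\bx\times\ddot\bx$, the first term contributes
\begin{equation}
-\frac r2\sqrt{r^2+a^2}\,\langle\dot\theta^3\rangle\,\hat\bl=\frac{\bl}{L^6}\Big(-\frac12+\frac32s\Big).
\end{equation}
By Eq.~\eqref{eq:Aprop}, $\dot\bA$ is the oscillating part of $\partial_{\ba}\phi$. It is an in-plane vector of length $3a/(2L^6)$ that rotates at the rate $2/L^3$. At this order $\langle\bA\rangle=\partial_{\ba}\langle W\rangle=0$ by time reversal. The second term of Eq.~\eqref{eq:V} then averages to zero, and the third gives $-\frac9{16}s\,\bl/L^6$.

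The total coefficient of $s$ is $\frac32-\frac9{16}=\frac{15}{16}$, as in Eq.~\eqref{eq:Vexp}. An average that ignored the oscillation of the spins would give $3/2$ instead.

\subsection{Test-mass limit}

The nodal frequency of a nearly equatorial Kerr orbit is \cite{Okazaki}
\begin{equation}\label{eq:Op}
\Omega_p=\frac{1-\sqrt{1-4\eps a\,r^{-3/2}+3a^2r^{-2}}}{r^{3/2}+\eps a}.
\end{equation}
To first order in $\eps$, its angular momentum is $L=r^{1/2}[1+a^2/r^2-\eps a\,r^{-3/2}(3+a^2/r^2)]$. Eliminating $r$ gives
\begin{align}
\Omega_p={}&\frac{\eps a}{L^6}\Big(2+42s+\frac{903}{2}s^2\Big)\nonumber\\
&-\frac{a^2}{L^7}\Big(\frac32+\frac{75}{8}s+\frac{1005}{16}s^2\Big)+\dots
\end{align}
This equals $a\,\partial_\lambda(F+\eps F_1)$ at $z=s$. The check tests the dependence on inclination through sixth order in the spin.

\subsection{Size of the new terms}

Let $\chi$ be the dimensionless spin of the primary and $v^3$ the orbital frequency. With $\eps=1$, Eq.~\eqref{eq:Op} becomes
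\begin{align}
\Omega_p={}&2\chi v^6-\frac32\chi^2v^7+4\chi^2v^9\nonumber\\
&-5\chi^3v^{10}+\frac98\chi^4v^{11}+O(v^{12}).
\end{align}
Equations that are quadratic in the spins miss the second line. With the leading radiation reaction, $dv/dt=32\nu v^9/5$, the cubic term shifts the accumulated precession angle by
\begin{equation}
\delta\alpha\simeq-\frac{25\,\chi^3v^2}{64\,\nu}.
\end{equation}
For $\chi=0.9$ and a final $v=0.35$, its magnitude is about $0.4$ rad at mass ratio 10 and $3.6$ rad at mass ratio 100. This is an estimate at leading order in $\nu$ and $v$, for small tilts. It shows that the error of a truncated twist grows as $1/\nu$. By property 3, the conservative precession rate of Eq.~\eqref{eq:twist} has no error at leading order in $\nu$.

\section{Conclusions}
\label{sec:concl}

We have obtained the orbit-averaged conservative dynamics of quasi-circular BBHs to all orders in both spins, at the leading PN order of each. It is determined by the energy of spherical Kerr geodesics with spin $\ba_1+\ba_2$ and by first derivatives of its Newtonian limit. The resulting twist adds the 3.5PN and 4PN terms absent from the equations of Refs.~\cite{Gamba,Khalil2023}, and it has an exact Kerr limit at every inclination. Its aligned-spin part can be taken from any baseline model.

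Several limitations remain. Equation~\eqref{eq:main} is an identity between formal series, and we give no bound on the higher PN orders at finite mass ratio. It relies on the Kerr multipole moments and does not apply to neutron stars. We have also left the dissipative sector unchanged. Radiation reaction acts along $\hat\bl$ in Eq.~\eqref{eq:eom}, so the radiative drift of the tilts \cite{Ryan} is absent, and the flux and co-precessing modes are those of the baseline. These approximations produce their own errors, which also grow at large mass ratio.

The next step is to implement Eq.~\eqref{eq:twist} and compare the waveforms with numerical relativity. Asymmetric, rapidly spinning binaries, where the new terms are largest, are the natural first test.

\appendix

\section{Effect of the spin bracket}
\label{app:spin}

Let $f_\tau$ be the image of $f(\bx,\bp,\ba)$ under the flow of $W$, so that $\partial_\tau f_\tau=\{f_\tau,W\}$ with the full bracket. Write $f_\tau=f^0+\eps f^1+O(\eps^2)$; then $\tilde f=f^0$ at $\tau=1$. Below, braces denote the orbital bracket.

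The operator $\delta=\partial_\tau-\{\cdot,W\}$ obeys the Leibniz rule on products and, by the Jacobi identity, on brackets. With $\bm Y=\partial_{\ba}W$, Eq.~\eqref{eq:spinbr} gives
\begin{equation}\label{eq:f1}
\delta f^0=0,\qquad \delta f^1=\bb\cdot(\partial_{\ba}f^0\times\bm Y).
\end{equation}
Differentiating the first equation, we get $\delta(\partial_{\ba}f^0)=\{f^0,\bm Y\}$. Define $\bA$ and $\bm Z$ by
\begin{equation}
\delta\bA=\bm Y,\qquad \delta\bm Z=-\frac12\bm Y\times\bA,
\end{equation}
with $\bA=\bm Z=0$ at $\tau=0$. We now use three times the fact that a function is fixed by its image under $\delta$ and its value at $\tau=0$.

First, $\delta(\partial_{\ba}f^0-\{f^0,\bA\})=0$, so
\begin{equation}
\partial_{\ba}f^0-\{f^0,\bA\}=(\partial_{\ba}f)^0 .
\end{equation}
For $f=H_0$ this is the first of Eqs.~\eqref{eq:Aprop}.

Second, Eq.~\eqref{eq:rot} gives $\delta(\ba\times\bA)=\{\bl,W\}=\delta(\bl^0-\bl)$. This proves the second of Eqs.~\eqref{eq:Aprop}.

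Third, the Leibniz rule gives
\begin{multline}
\delta\Big[\partial_{\ba}f^0\times\bA-\frac12\{f^0,\bA\}\times\bA\Big]\\
=\partial_{\ba}f^0\times\bm Y+\frac12\{f^0,\bm Y\times\bA\}.
\end{multline}
Comparing with Eq.~\eqref{eq:f1}, we find
\begin{equation}
f^1=\bb\cdot\Big[\partial_{\ba}f^0\times\bA-\frac12\{f^0,\bA\}\times\bA+\{f^0,\bm Z\}\Big].
\end{equation}
For $f=H_0$ and $\tau=1$ this is Eq.~\eqref{eq:H0map}.

\section{Expansion of the Kerr energy}
\label{app:kerr}

In the plane of $\cos\theta$, deform the contour in Eq.~\eqref{eq:L} to an ellipse enclosing $[-1,1]$. The residues at $\pm1$ account for the term $|\ell_z|$. Then $L$ is the mean of the square root along a line of constant nonzero ${\rm Im}\,\theta$.

On such a line, the mean of $\cos^{2n}\theta/\sin^{2m}\theta$ vanishes for $m>n$. For $m\le n$ it equals $(-1)^m(\frac12)_n/[(\frac12)_m(n-m)!]$, where $(\cdot)_n$ is the rising factorial. The binomial expansion gives
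\begin{align}
\frac{L}{\sqrt C}=\sum_{n\ge0}\sum_{m=0}^n&\frac{(-1)^m(-\frac12)_{n+m}(\frac12)_n}{n!\,m!\,(n-m)!\,(\frac12)_m}\nonumber\\
&\times\Big(\frac{\eta a^2}{C}\Big)^{n-m}\Big(\frac{\eta\lambda^2}{C^2}\Big)^m ,\label{eq:Lseries}
\end{align}
which converges for small $a$.

Set $h=\eta L^2$, $\kappa=\eta C$, $\rho=\eta r$, and
\begin{equation}
x=sh^2,\qquad y=zh^3,\qquad e=\eps\lambda h^2/L^4 .
\end{equation}
Up to $O(\eps^2)$, the conditions $R=R'=0$ state that $\kappa$ is the stationary value, near $\rho=1$, of $2\rho-\rho^2+(y-4e\rho)/(\rho^2+x)$. Thus
\begin{align}
\kappa={}&1+y+y^2-xy+x^2y-4xy^2+3y^3\nonumber\\
&-4e\,(1+y-x+x^2-5xy+4y^2)+\dots
\end{align}
The square of Eq.~\eqref{eq:Lseries} is
\begin{align}
h={}&\kappa+\frac12\Big(\frac y\kappa-x\Big)-\frac1{32}\Big(\frac{x^2}{\kappa}-\frac{14xy}{\kappa^2}+\frac{13y^2}{\kappa^3}\Big)\nonumber\\
&-\frac{x^3-27x^2y+71xy^2-45y^3}{64}+\dots
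\end{align}
The implicit function theorem gives $h$ as a power series in $s$, $z$ and $\eps\lambda/L^4$. Solving by iteration and using $F+\eps F_1=-h/(2L^2)$, we obtain Eqs.~\eqref{eq:F} and \eqref{eq:F1}.

\section{Terms quadratic in the spins}
\label{app:ss}

Consider a PN Hamiltonian that agrees with Eq.~\eqref{eq:H} at leading order. We show that the quadratic part of $[\Hs]_\perp$ is the phase average of the in-plane spin-spin terms, taken on the nonspinning circular orbit with angular momentum $L$.

We average one spin order at a time. The nonspinning step maps $\CC$ to the nonspinning circular orbits. The spin-orbit Hamiltonian and its generator are both of the form $\sum_iw_i\,\bl\cdot\ba_i$, with scalar orbital functions $w_i$. For the generator, the $w_i$ are odd under time reversal and so vanish on $\CC$. At quadratic order its spin brackets therefore vanish on $\CC$. Its orbital brackets leave only products $(\bl\cdot\ba_i)(\bl\cdot\ba_j)$, which belong to $E_{\rm al}$.

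We choose the quadratic generator to have zero phase average on $\CC$. Its orbital bracket with the nonspinning Hamiltonian and its spin bracket with the spin-orbit Hamiltonian then average to zero. Only the direct average remains, as claimed.

This choice is consistent with Sec.~\ref{sec:method}, where $\langle W\rangle=0$ because $W$ is odd under time reversal and depends on the spins only through $\ba$. Any further generator proportional to $\bl\cdot(\ba_1\times\ba_2)$ is at least of order $\eps a^3$ or $a^4$, and changes $\Hs$ only beyond 4PN order.

In Arnowitt--Deser--Misner coordinates the nonspinning circular orbit has $1/|\bx|=L^{-2}(1+4L^{-2}+\dots)$. The leading in-plane average, $a_\perp^2/(4|\bx|^3)$, then contributes $3a_\perp^2/L^8$ at 3PN order. The next-to-leading-order Hamiltonians of Refs.~\cite{SHS,HSS} add $L^{-8}$ times
\begin{equation}
\Big[\Big(\frac{5X_1}{8}-\frac{X_2}{2}-\frac{X_2^2}{16}\Big)a_{1\perp}^2+(1\leftrightarrow2)\Big]+\frac{3\nu}{8}\ba_{1\perp}\cdot\ba_{2\perp}.
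\end{equation}
The sum of the two contributions is
\begin{equation}
\frac1{L^8}\Big[\frac{29+\nu}{8}a_\perp^2-\frac54\ba_\perp\cdot\bb_\perp+\frac1{16}b_\perp^2\Big].
\end{equation}
Its test-mass value, $29a_\perp^2/(8L^8)$, is already in $\KK$, because the single-spin average is unique. Subtracting it gives the first term of Eq.~\eqref{eq:Delta}. The form $Q_\perp$ is defined by the same average and subtraction at the next order, and so also vanishes in the test-mass limit.

\end{document}
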